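\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mL}{\mathbb{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\ol}{\overline}

\begin{document}

\title{The geography of fibrations with trivial vertical fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
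\maketitle

\begin{abstract}
X.-L.~Liu and X.~Lu showed that fibrations of genus $g\geq 3$ with trivial vertical fundamental groups can have slopes arbitrarily close to $12$, and conjectured that every rational number in $[4(g-1)/g,12)$ is such a slope. We prove this conjecture, using only semistable fibrations. We also determine, up to finitely many exceptions, all the pairs $(K_f^2,\chi_f)$ which occur in each genus $g\geq16$, with or without the condition on the fundamental group. For $3\leq g\leq 15$ we obtain the same description outside a strip of bounded width along the line $K_f^2=12\chi_f$.
\end{abstract}

\section{Introduction}

All varieties are defined over $\mathbb C$. The geography of surfaces asks which pairs $(K_X^2,\chi(\CO_X))$ come from minimal surfaces of general type. Sommese \cite{So84} realized every rational number in $[2,9]$ as the ratio of such a pair. The problem is much harder for simply connected surfaces; see Persson \cite{Pe81}, Chen \cite{Ch87} and Roulleau--Urz\'ua \cite{RU15}.

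This paper concerns the relative version of the problem. By a \emph{fibration} we mean a relatively minimal fibration $f\colon X\to C$ of a smooth projective surface, with fibers of genus $g\geq3$. Its invariants are the non-negative integers
$$K_f^2=K_{X/C}^2,\qquad \chi_f=\deg f_*\omega_{X/C},\qquad e_f=12\chi_f-K_f^2 .$$
If $f$ is not locally trivial, then its \emph{slope} $\lambda_f=K_f^2/\chi_f$ lies in $[4(g-1)/g,12]$ by \cite{Xi87,CH88}. The relative geography problem asks for the possible pairs $(K_f^2,\chi_f)$, cf.\ \cite[\S1.1]{AK02}. Simple connectedness is replaced by the triviality of the \emph{vertical fundamental group} $\CV_f$, which is the image in $\pi_1(X)$ of the fundamental group of a general fiber \cite{Xi91}. The slope is $12$ exactly when $f$ is a Kodaira fibration, and then $\CV_f$ is a surface group of genus $g$.

X.-L.~Liu and J.~Lu \cite{LL24a} realized all rational slopes in $[4(g-1)/g,12]$ for $g>3$, with no condition on $\CV_f$. X.-L.~Liu and X.~Lu \cite{LL24b} then constructed, for each $g\geq3$, a sequence of non-semistable fibrations with $\CV_f=\{1\}$ whose slopes tend to $12$. They observed that the hyperelliptic examples of \cite{LL24a} have trivial $\CV_f$, obtained all rational slopes in $[8/3,12)$ for $g=3$, and conjectured the corresponding statement for $g>3$. Our first result proves their conjecture.

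\begin{theorem}\label{thm1}
For each $g\geq3$ and each rational number $r\in[4(g-1)/g,12)$, there is a semistable fibration $f$ of genus $g$ with $\CV_f=\{1\}$ and $\lambda_f=r$.
\end{theorem}

We deduce this from a description of the pairs $(K_f^2,\chi_f)$ themselves. Put
$$u=\Big(2g-2,\frac g2\Big),\qquad v_{2k+1}=\big((2k-1)^2,k^2\big),\qquad v_{2k}=\Big(2(k-1)^2,\frac{k(k-1)}2\Big),$$
and
$$\Lambda_g=\mZ^2\cap\Big\{nu-\sum_{i=3}^{g+1}s_iv_i\ :\ n\in\mZ,\ s_i\in\mZ_{\geq0}\Big\}.$$
This set lies in the half-plane $gx\geq4(g-1)y$, and contains all its lattice points outside finitely many lines parallel to the boundary (see Section \ref{sec-lambda}). For example, $\Lambda_3$ is defined by $3x-8y\in\mZ_{\geq0}\setminus\{1,3\}$.

\begin{theorem}\label{thm2}
For each $g\geq3$ there are positive integers $c(g)$ and $y_0(g)$ such that, for all integers $y\geq y_0(g)$ and $x\leq12y-c(g)$, the following are equivalent.
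\begin{enumerate}[\upshape(i)]
\item $(x,y)=(K_f^2,\chi_f)$ for some fibration $f$ of genus $g$.
\item $(x,y)=(K_f^2,\chi_f)$ for some semistable fibration $f$ of genus $g$ with $\CV_f=\{1\}$.
\item $(x,y)\in\Lambda_g$.
\end{enumerate}
\end{theorem}

Since $\CV_f=\{1\}$ forces $K_f^2\leq12\chi_f-1$, the best possible constant is $c(g)=1$. We reach it in all but eight genera.

\begin{theorem}\label{thm3}
Suppose that $g\geq16$ or $g\in\{5,8,11,13,14\}$. Then Theorem \ref{thm2} holds with $c(g)=1$. Moreover, every sufficiently large integer equals $\chi_f$ for some Kodaira fibration $f$ of genus $g$.
\end{theorem}

\begin{corollary}
Let $g$ be as in Theorem \ref{thm3}. With finitely many exceptions, a pair $(x,y)$ is realized by a fibration of genus $g$ if and only if $(x,y)\in\Lambda_g$ and $x\leq12y$. With finitely many exceptions, it is realized by one with $\CV_f=\{1\}$ if and only if $(x,y)\in\Lambda_g$ and $x<12y$.
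\end{corollary}

The signature of a Kodaira fibration is $4\chi_f$. So in these genera every large multiple of $4$ is such a signature.

As in \cite{LL24b}, we use the small boundary of the Satake compactification. Instead of making base changes of one fibration, we construct surfaces which carry a family of curves and contain the bases of several given fibrations. The invariants are then linear functions on the Picard group, and large monodromy makes $\CV_f$ trivial. For Theorem \ref{thm3} we also show how to remove singular fibers with monodromy of order two without creating new singular fibers.

\section{Preliminaries}

We fix $g\geq 3$. For $(x,y)\in\mR^2$ put
$$h(x,y)=gx-4(g-1)y,\qquad e(x,y)=12y-x.$$
We write $z(f)=(K_f^2,\chi_f)$, and denote by $\CG_g$ the set of all $z(f)$ with $f$ semistable of genus $g$ and $\CV_f=\{1\}$.

\subsection{Moduli spaces and modular invariants}

Let $\lambda$, $\delta=\sum\delta_i$ and $\kappa=12\lambda-\delta$ be the usual $\mathbb Q$-divisor classes on the coarse moduli space $\ol\CM_g$. Their degrees on the base of a fibration $f$ are the modular invariants $\lambda(f)$, $\delta(f)=\sum\delta_i(f)$ and $\kappa(f)$. A base change multiplies them by its degree. If $f$ is semistable, they equal $\chi_f$, $e_f$ and $K_f^2$. Recall that a fiber is semistable if and only if the local monodromy on $H^1$ is unipotent, cf.\ \cite[\S2]{DM69}.

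Let $\CM_g^*$ be the image of $\ol\CM_g$ in the Satake compactification of $\mathcal A_g$. The class $\lambda$ is the pullback of an ample class on $\CM_g^*$. The boundary of $\ol\CM_g$ is the inverse image of a closed subset $\partial\CM_g^*$ of codimension at least two.

Throughout, $\CN$ denotes either $\CM_g$ or the hyperelliptic locus $\CH_g$. Put
$$I(\CM_g)=\Big(0,\frac{60}{g+4}\Big),\qquad I(\CH_g)=\Big(\frac{2g+1}{[g^2/4]},\ 8+\frac4g\Big).$$
These intervals cover $(0,8+4/g)$, because $\frac{2g+1}{[g^2/4]}\leq\frac{8g+4}{g^2-1}<\frac{60}{g+4}$.

\begin{lemma}\label{lem-pseff}
If $\alpha\in I(\CN)$, then neither $\delta-\alpha\lambda$ nor $\alpha\lambda-\delta$ is pseudo-effective on $\ol\CN$.
\end{lemma}

\begin{proof}
On $\ol\CM_g$ the class $\lambda$ is nef, and $(\delta-\alpha\lambda)\lambda^{3g-4}=-\alpha\lambda^{3g-3}<0$. The class $\psi$ on $\ol\CM_{g,1}$ is nef, and Pandharipande \cite{Pa12} proved that
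$$\delta_0\psi^{3g-3}=\frac{60}{g+4}\,\lambda\psi^{3g-3}>0 .$$
Hence $(\alpha\lambda-\delta)\psi^{3g-3}<0$.

By \cite[Theorem 1.3]{KM13}, the effective cone of $\ol\CH_g\cong\ol\CM_{0,2g+2}/S_{2g+2}$ is the simplicial cone generated by the boundary classes $\xi_i$ ($0\leq i\leq\frac{g-1}2$) and $\delta_j$ ($1\leq j\leq\frac g2$). By \cite{CH88}, we have $\delta=\xi_0+2\sum_{i\geq1}\xi_i+\sum_j\delta_j$ and
$$(8g+4)\lambda=g\xi_0+\sum_{i\geq1}2(i+1)(g-i)\xi_i+\sum_j4j(g-j)\delta_j .$$
Thus in $\delta-\alpha\lambda$ the coefficient of $\xi_0$ is positive and that of $\delta_{[g/2]}$ is negative.
\end{proof}

\begin{lemma}\label{lem-small}
Let $U$ be a normal irreducible quasi-projective variety, $\phi\colon U\to\CM_g$ a dominant equidimensional morphism, and $P\subset U$ a finite set. Then some neighborhood of $P$ has a projective compactification $W$, with a morphism $W\to\CM_g^*$ induced by $\phi$, such that the inverse image $\partial W$ of $\partial\CM_g^*$ has codimension at least two.
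\end{lemma}

\begin{proof}
We may assume that $U$ is affine. Let $d$ be the relative dimension of $\phi$. By Noether normalization, there is a morphism $U\to\mA^d$ which is finite on the fibers of $\phi$ through $P$. The map $U\to\CM_g^*\times\mP^d$ is then quasi-finite near $P$, and dominant. Let $W$ be the normalization of $\CM_g^*\times\mP^d$ in $\mathbb C(U)$, and apply Zariski's main theorem.
\end{proof}

\subsection{The fundamental group}

A family of curves in $\CN$ over a smooth irreducible variety has \emph{full monodromy} if its monodromy group is the mapping class group (for $\CN=\CM_g$) or the hyperelliptic mapping class group (for $\CN=\CH_g$). This is unaffected by passing to a dense open subset. Let $\Delta_\CN\subset\ol\CN$ be the divisor $\Delta_0$ in the first case. In the second case let it be the divisor $\Xi_0$, where two branch points come together.

\begin{lemma}\label{lem-pi1}
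If a semistable fibration $f$ has full monodromy and its moduli map meets $\Delta_\CN$, then $\CV_f=\{1\}$.
\end{lemma}

\begin{proof}
A general fiber $F$ contains a non-separating vanishing cycle. In the hyperelliptic case we can take it to be the inverse image of an arc joining two branch points. All curves in its monodromy orbit are null-homotopic in $X$. In both cases the orbit contains a chain of $2g$ simple closed curves, and such a chain normally generates $\pi_1(F)$.
\end{proof}

We use the following form of Bertini's theorem \cite[Theorem 1.1]{FL81}. If $U$ is smooth and irreducible and $U\to\mP^r$ has image of dimension at least two, then the inverse image of a general hyperplane is irreducible, and its fundamental group surjects onto $\pi_1(U)$.

Let $W$ be an irreducible projective variety of dimension $n\geq3$, let $\Gamma\subset W$ be a reduced curve, and let $A_1,\dots,A_{n-2}$ be ample divisors. Cut $W$ successively by general members of $|l_iA_i|$ containing $\Gamma$, where $l_i\gg0$. We call the result $S_0$ a \emph{general surface through $\Gamma$}. The linear systems used here generate the ideal of $\Gamma$ and embed $W\setminus\Gamma$. Hence $S_0$ is irreducible and has the following properties, for any $P$, $E$ and $U$ fixed in advance.
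\begin{enumerate}[(a)]
\item $S_0$ is smooth at a finite set $P\subset\Gamma$ at which $W$ and $\Gamma$ are smooth. It is smooth everywhere if $W$ and $\Gamma$ are smooth \cite{KA79}.
\item Let $E\subset W$ be an irreducible subvariety. Then $(S_0\cap E)\setminus\Gamma$ is an irreducible curve if $E$ has codimension one, and is finite if $E$ has larger codimension.
\item If $U\subset W\setminus\Gamma$ is a smooth dense open set, then $\pi_1(S_0\cap U)\to\pi_1(U)$ is onto.
\end{enumerate}

\subsection{Families containing given fibrations}

A \emph{base} is a smooth irreducible projective variety $Y$, together with a smooth family of curves of genus $g$ over a dense open set $Y^\circ$, such that the moduli map extends to a morphism $Y\to\ol\CM_g$. For a $1$-cycle $B$ on $Y$ put $z(B)=(\kappa\cdot B,\lambda\cdot B)$. Every map from a smooth projective curve to $Y$ whose image meets $Y^\circ$ induces a fibration. We call $Y$ \emph{semistable} if all these fibrations are semistable. This property is inherited by any smooth irreducible projective variety mapping to $Y$ with image meeting $Y^\circ$.

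The next lemma is a variant of Kawamata's covering trick.

\begin{lemma}\label{lem-base}
Let $f_1,\dots,f_r$ be semistable fibrations with general fibers in $\CN$. There is a semistable base $Y$ with full monodromy such that $Y^\circ\to\CN$ is dominant and equidimensional, and each $f_i$ is induced by the normalization of a curve $B_i\subset Y$ meeting $Y^\circ$.
\end{lemma}

\begin{proof}
Let $\CF$ be the variety of pairs $(F,b)$, where $F$ is a curve in $\CN$ and $b$ is a basis of $H^0(F,3K_F)$. It is smooth, irreducible and quasi-projective. It is a $\mathrm{GL}_{5g-5}$-torsor over the moduli stack, so its universal family has full monodromy. Choosing $b$ over affine open subsets of the base curves of the $f_i$, we embed these subsets disjointly in $\CF\times\mA^3$.

Compactify $\CF\times\mA^3$ to a base $Y_0$ with simple normal crossing boundary $D=\sum D_j$. After blowing up, the closure $B$ of our curves meets $D$ transversally at smooth points. Let $T_j$ be the monodromy on $H^1$ around $D_j$, and choose $m$ such that all $T_j^m$ are unipotent. Since the $f_i$ are semistable, $B\cap D_j=\emptyset$ whenever $T_j$ is not unipotent.

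For such a $D_j$ and a point $p\in D_j$, take an affine open set containing $p$ and meeting every component of $B$. By the Chinese remainder theorem, it carries a function which is a local equation of $D_j$ at $p$ and equals $1$ on $B$. Finitely many of these functions, say $\varphi_1,\dots,\varphi_s$, serve for all such pairs $(j,p)$. We may add to each of them a general element of the corresponding ideal $I_{D_j}^2I_B$. Then each $\varphi_\nu$ has a simple zero along a prime divisor $G_\nu\not\subset D$, at whose generic point the other functions are units.

Let $Y$ be a resolution of the normalization of $Y_0$ in $\mathbb C(Y_0)(\varphi_1^{1/m},\dots,\varphi_s^{1/m})$, which is an isomorphism over the smooth locus. Let $Y^\circ$ be the locus where $Y$ is \'etale over $Y_0\setminus D$. The Galois group is generated by the inertia groups of the $G_\nu$. So there is no non-trivial intermediate \'etale cover of $Y_0\setminus D$, and the monodromy remains full. The cover is \'etale and split over the generic points of $B$, which gives the curves $B_i$. Finally, each local monodromy of a curve mapping to $Y$ is a product of commuting elements $T_j^{a_j}$, where $m\mid a_j$ unless $T_j$ is unipotent. Hence $Y$ is semistable.
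\end{proof}

\subsection{Restrictions on the invariants}\label{sec-lambda}

We first recall a standard fact on semigroups.

\begin{lemma}\label{lem-semi}
Let $\Sigma\subset\mZ^2$ be a semigroup which generates $\mZ^2$ as a group. Let $p,q\in\mZ^2$ be linearly independent, with $\Sigma+p\subset\Sigma$ and $\Sigma+q\subset\Sigma$. Then $\Sigma$ contains all lattice points of a translate of the cone $\mR_{\geq0}p+\mR_{\geq0}q$.
\end{lemma}

\begin{proof}
Write the lattice points of $[0,1]p+[0,1]q$ as $a_j-b_j$ with $a_j,b_j\in\Sigma$, and translate by $\sum b_j$.
\end{proof}

One computes
\begin{equation}\label{eq-h}
h(u)=0,\quad h(-v_{2k+1})=4k(g-k)-g,\quad h(-v_{2k})=2(k-1)(g-k).
\end{equation}
Thus $h(-v_i)\geq1$ for $3\leq i\leq g+1$, and $h\geq0$ on $\Lambda_g$. The semigroup $\Lambda_g$ contains $\pm2u$, and $v_3=(1,1)$, $v_4=(2,1)$ generate $\mZ^2$. By Lemma \ref{lem-semi}, $\Lambda_g$ contains every lattice point at which $h$ is sufficiently large.

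\begin{proposition}\label{prop-nec}
If $f$ is a fibration of genus $g$ and $\chi_f$ is sufficiently large in terms of $g$, then $z(f)\in\Lambda_g$.
\end{proposition}

\begin{proof}
Suppose first that $f$ is hyperelliptic. Xiao's formulas \cite{Xi91} (see also their proof in \cite[\S2.2]{LZ17}) can be written as
$$z(f)=nu-\sum_{i=3}^{g+1}s_iv_i-s_{g+2}w,\qquad w=\Big(g^2-1,\frac{(g+1)^2}4\Big).$$
Here $n\in\mZ$, the singularity indices $s_3,\dots,s_{g+2}$ are non-negative integers, and $s_{g+2}=0$ if $g$ is even. So we must show that $-w\in\Lambda_g$ when $g=2a+1$.

In this case $\mZ^2\cap\ker h=\mZ\cdot2u$. By \eqref{eq-h}, it suffices to write $h(-w)=g^2-1$ as a sum of numbers $2(a^2-t^2)$ with $0\leq t\leq a$. The number $(a+1)^2-3$ is congruent to $1$ or $2$ modulo $4$. By the three-square theorem it equals $t_1^2+t_2^2+t_3^2$ with $t_i\geq0$, and necessarily $t_i\leq a$. With $t_4=t_5=a-1$ we get $\sum_{i=1}^52(a^2-t_i^2)=g^2-1$, as required.

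Now suppose that $f$ is not hyperelliptic, and write $h=h(z(f))$. It suffices to prove
\begin{equation}\label{eq-gap}
(6g+1)h\geq(g-2)\chi_f .
\end{equation}
We use the methods of Xiao \cite{Xi87} and Konno \cite{Kn93}. Let $E_1\subset\dots\subset E_n=f_*\omega_{X/C}$ be the Harder--Narasimhan filtration. Let $r_i$ be the rank of $E_i$, let $\mu_i$ be the slope of $E_i/E_{i-1}$, and let $d_i$ be the degree of the moving part of the linear system defined by $E_i$ on a general fiber. Xiao's inequalities \cite[Lemma 2]{Xi87} give
$$K_f^2\geq\sum_{i<n}(d_i+d_{i+1})(\mu_i-\mu_{i+1})+(4g-4)\mu_n,\qquad K_f^2\geq(2g-2)(\mu_1+\mu_n).$$
By Clifford's theorem $d_i\geq2r_i-2$, with strict inequality if $1<r_i<g$. As $g\geq3$, this gives $d_i+d_{i+1}\geq4r_i-1$ for $i<n$. So the first inequality yields $K_f^2\geq4\chi_f-\mu_1-3\mu_n$. Together with the second one, we obtain $h\geq(g-1)(\mu_1-\mu_n)$.

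The map $\mathrm{Sym}^2E_n\to f_*\omega_{X/C}^{\otimes2}$ is generically onto by Max Noether's theorem, and $\mu_1\geq\chi_f/g$. Therefore
$$K_f^2+\chi_f=\deg f_*\omega_{X/C}^{\otimes2}\geq(6g-6)\mu_n\geq\frac{6g-6}g\chi_f-6h,$$
which is \eqref{eq-gap}.
\end{proof}

\section{The construction}

We treat the two edges of the cone $\{h\geq0,\ e\geq0\}$ and its interior separately.

\subsection{Small slopes}

Here we use double covers of ruled surfaces, in the tradition of \cite{Pe81,Ch87}.

\begin{proposition}\label{prop-low}
There is $\varepsilon>0$ such that $\CG_g$ contains every $(x,y)\in\Lambda_g$ with $h(x,y)\leq\varepsilon y$ and $y\gg0$. These pairs are realized by hyperelliptic fibrations having a non-separating node.
\end{proposition}

\begin{proof}
Put $N=2g+3$ and $\varepsilon=1/(gN)$. Write $(x,y)=nu-\sum s_iv_i$ and $s=\sum s_i$. Then $s\leq h(x,y)\leq\varepsilon y$ and $n\geq2y/g$. So for $y\gg0$ we have
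\begin{equation}\label{eq-n}
n\geq N(s+1)+g+2 .
\end{equation}
Let $Y\to\mP^1$ be the ruled surface $\mF_0$ if $n$ is even and $\mF_1$ if $n$ is odd, and let $\Phi$ be a fiber. Since $gn$ is even, the class $\mathcal R=-(g+1)K_{Y/\mP^1}+n\Phi$ is divisible by two. By \eqref{eq-n}, the direct image of $\CO(\mathcal R-N(s+1)\Phi)$ is a sum of line bundles of positive degree. Hence a section of $\CO(\mathcal R)$ can be prescribed arbitrarily on $N(\Phi_0+\dots+\Phi_s)$, where the $\Phi_j$ are distinct fibers. Its restriction to any one further fiber is still arbitrary.

Let $\xi$ be a fiber coordinate and $t_j$ a local equation of $\Phi_j$. We prescribe
$$(\xi^i-t_j^m)(\xi^{2g+2-i}-1)\pmod{t_j^N}.$$
Here $(i,m)=(2g+1,1)$ for $j=0$. Among the other indices $j$, we take $(i,m)=(2k,2k)$ exactly $s_{2k}$ times and $(i,m)=(2k+1,4k+2)$ exactly $s_{2k+1}$ times. A general such curve $R$ is smooth outside the $\Phi_j$. It meets every other fiber with multiplicities at most two, since a triple root is a condition of codimension two.

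Consider the relatively minimal model of the double cover branched along $R$. A smooth branch curve would give the invariants $nu$. By the canonical resolution, an ordinary $2k$-fold point lowers them by $v_{2k}$. Its fiber consists of curves of genera $k-1$ and $g-k$ meeting in two nodes. A point of the second kind is of type $(2k+1\to2k+1)$, and lowers the invariants by $v_{2k+1}$ after one $(-1)$-curve is contracted. Its fiber consists of curves of genera $k$ and $g-k$ meeting in one node. Thus the invariants are $(x,y)$, and all fibers are semistable except the one over $\Phi_0$.

That fiber is $w^2=\xi^{2g+1}(\xi-1)$, which is homeomorphic to a sphere. The double cover is smooth along it, and its part over a small closed disc around $t_0=0$ is simply connected. Now drop the condition at $\Phi_0$, and replace $R$ by a nearby general curve satisfying the other conditions. The new fibration $f$ is semistable, has the same invariants, and has non-separating nodes over the disc. The diffeomorphism type of the total space over the disc has not changed. As this part contains a general fiber, $\CV_f=\{1\}$.
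\end{proof}

In particular, for large even $n$ we obtain semistable hyperelliptic fibrations $f_1,f_2,f_3$ with invariants $nu$, $nu-v_3$ and $nu-v_4$. We fix them from now on. They satisfy $\delta_0(f_i)>0$, and the vectors $z(f_i)$ generate $\mZ^2$.

\subsection{Intermediate slopes}

\begin{proposition}\label{prop-mid}
If $0<\alpha<\beta<8+4/g$, then $\CG_g$ contains all but finitely many lattice points with $\alpha y\leq e(x,y)\leq\beta y$.
\end{proposition}

\begin{proof}
After subdividing, we may assume that $[\alpha,\beta]\subset I(\CN)$. Apply Lemma \ref{lem-base} to $\CN$ and $f_1,f_2,f_3$, and let $n=\dim Y$. Since $Y\to\ol\CN$ is surjective, Lemma \ref{lem-pseff} shows that $\delta-\alpha\lambda$ and $\beta\lambda-\delta$ are not pseudo-effective on $Y$.

By \cite[Theorem 2.2]{BDPP13}, a class which is not pseudo-effective is negative on a complete intersection of very ample divisors on some smooth birational model over $Y$. Replace $Y$ by a smooth model dominating the two models so obtained. The curves $B_i$ lift birationally to it by the Lang--Nishimura lemma. After further blow-ups, $\Gamma=\bigcup B_i$ is smooth. Perturbing the pullbacks of the very ample divisors, we find ample divisors $A_i,A_i'$ with
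$$(\delta-\alpha\lambda)A_1\cdots A_{n-1}<0,\qquad(\beta\lambda-\delta)A'_1\cdots A'_{n-1}<0.$$
For $0\leq k\leq n-1$ put
$$\gamma_k=A'_1\cdots A'_kA_{k+1}\cdots A_{n-1},\qquad \tau_k=\frac{\delta\cdot\gamma_k}{\lambda\cdot\gamma_k}.$$
The denominators are positive, $\tau_0<\alpha$, and $\tau_{n-1}>\beta$.

For $1\leq k\leq n-1$, let $S_k$ be a general surface through $\Gamma$ cut out by multiples of $A'_1,\dots,A'_{k-1},A_{k+1},\dots,A_{n-1}$. It is a semistable base with full monodromy, and it meets the inverse image of $\Delta_\CN$ in a curve. By Bertini's theorem and Lemma \ref{lem-pi1}, the semigroup
$$\Sigma_k=\{z(H): H\text{ is a very ample divisor on }S_k\}$$
is contained in $\CG_g$. It generates $\mZ^2$, because each $B_i$ is a difference of very ample divisors.

In particular the linear map $z\colon\mathrm{NS}(S_k)_\mR\to\mR^2$ is onto. It sends the ample cone to an open convex cone in $\{y>0\}$, on which $e/y$ ranges over an open interval $J_k$. The restrictions of $A_k$ and $A'_k$ show that $\tau_{k-1},\tau_k\in J_k$. So the $J_k$ cover $[\alpha,\beta]$. By Lemma \ref{lem-semi}, $\Sigma_k$ contains all but finitely many lattice points with $y>0$ and $e/y$ in any given compact subinterval of $J_k$. The proposition follows.
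\end{proof}

\subsection{Large slopes}

\begin{proposition}\label{prop-high}
\begin{enumerate}[\upshape(1)]
\item There are $c\geq1$ and $\varepsilon>0$ such that $\CG_g$ contains every lattice point with $c\leq e(x,y)\leq\varepsilon y$.
\item Suppose that in genus $g$ there is a semistable fibration with $\delta(f)=\delta_0(f)=1$, and that the numbers $\chi_f$ of the Kodaira fibrations have greatest common divisor $1$. Then we can take $c=1$, and every large integer is $\chi_f$ for some Kodaira fibration.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem-base} to $\CN=\CM_g$ and $f_1,f_2,f_3$. In case (2), add to this list the fibration with one node and finitely many Kodaira fibrations whose $\chi_f$ have greatest common divisor $1$. Let $P\subset Y^\circ$ consist of a general point on each $B_i$, and take $W$ as in Lemma \ref{lem-small}.

Let $S_0\subset W$ be a general surface through the birational transforms of the $B_i$. It is smooth at $P$ and meets $\partial W$ in a finite set. Choose a resolution $\rho\colon S\to S_0$ which is an isomorphism near $P$ and maps to $Y$. Then $S$ is a semistable base with full monodromy, and the $B_i$ lift to it.

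Call a divisor $L$ on $S$ \emph{mobile} if $|L|$ has no fixed component and defines a generically finite map. Sums of mobile divisors are mobile. By Bertini's theorem, a general member of such a system induces a semistable fibration with full monodromy and invariants $z(L)$. By Lemma \ref{lem-pi1}, $z(L)\in\CG_g$ if $\delta_0\cdot L>0$.

Let $A$ be the pullback of a very ample divisor on $S_0$. It is mobile, and its general member does not meet $\rho^{-1}(\partial W)$. So $\delta_i\cdot A=0$ for all $i$, and $z(A)=(12N,N)$ with $N>0$.

(1) Since $\delta_0(f_1)>0$, the surface $S$ meets $\Delta_0$ along a curve. Hence $\delta_0\cdot H>0$ for every very ample $H$. The vectors $z(H)$ form a semigroup in $\CG_g$, which generates $\mZ^2$ and is stable under adding $z(A)$. Apply Lemma \ref{lem-semi} with $p=z(A)$ and $q=z(H)$.

(2) The divisor $B_i+lA$ is mobile for $l\gg0$. Indeed, its linear system contains $B_i+|lA|$. Moreover $B_i$ is not a fixed component, because a large twist of $\rho_*\CO_S(B_i)$ is globally generated and $\rho$ is an isomorphism at the generic point of $B_i$.

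The Kodaira fibrations in our list thus give mobile divisors with $\delta$-degree $0$ and $\lambda$-degrees $\chi_{f_i}+lN$. Together with $N$, these numbers have greatest common divisor $1$. Hence there is $y_1$ such that every $(12y,y)$ with $y\geq y_1$ comes from a mobile divisor. The fibration with one node gives a mobile divisor $L$ with $\delta\cdot L=\delta_0\cdot L=1$. Adding $k$ copies of $L$, we get $(12y-k,y)\in\CG_g$ for all $k\geq1$ and $y\geq y_1+k\,\lambda\cdot L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Clearly (ii) implies (i), and (i) implies (iii) by Proposition \ref{prop-nec}. Let $c(g)$ be the constant $c$ of Proposition \ref{prop-high}. A point of $\Lambda_g$ satisfies $h=(8g+4)y-ge\geq0$. Suppose that $e\geq c(g)$ and $y\gg0$. Then the point lies in $\CG_g$ by Proposition \ref{prop-low} if $h/y$ is small, by Proposition \ref{prop-high} if $e/y$ is small, and by Proposition \ref{prop-mid} otherwise.
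\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For large and divisible $y$, the point $(ry,y)$ lies in $\Lambda_g$: either it is a multiple of $2u$, or $h(ry,y)$ is large. Also $(12-r)y\geq c(g)$. So Theorem \ref{thm2} applies.
\end{proof}

\section{The optimal constant}

In this section we construct the fibrations required in Proposition \ref{prop-high}(2).

\subsection{Removing fibers with monodromy of order two}

We say that a fiber has \emph{type $n$} if it becomes smooth after a base change with ramification index two, and the covering transformation acts on the new fiber as an involution with $2n$ fixed points. Here $0\leq n\leq g+1$ and $n\equiv g+1\pmod2$. The singular fibers used in \cite{LL24b} are those of type $g+1$. A fibration is \emph{almost semistable} if each of its fibers is semistable or of some type $n$.

For such an $f$, take a double cover of the base which is branched at the non-semistable fibers, and possibly at some smooth ones. The pullback fibration is semistable, and the determinant of its Hodge bundle is an equivariant line bundle of degree $2\lambda(f)$. An involution with $2n$ fixed points has $(g-1+n)/2$ eigenvalues $-1$ on $H^0(F,K_F)$. Hence $2\lambda(f)$ is an integer, and
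\begin{equation}\label{eq-parity}
2\lambda(f)\equiv\sum\frac{g-1+n}2\pmod2,
\end{equation}
where the sum runs over the non-semistable fibers.

\begin{proposition}\label{prop-remove}
Let $f$ be an almost semistable fibration with $\lambda(f)\in\mZ$. Then there is a semistable fibration $f'$ of the same genus with $\delta_i(f')=\delta_i(f)$ for all $i$ and $\lambda(f')\equiv\lambda(f)\pmod2$.
\end{proposition}

\begin{proof}
We may assume that $f$ is not semistable.

\smallskip
\emph{Step 1. We add isotrivial fibrations so that each type occurs an even number of times.}

Let $n_1,n_2,n_3$ be types with $n_1+n_2+n_3=g+3-4b$ for an integer $b\geq0$. A curve of genus $b$ has a connected $(\mZ/2)^2$-cover $F$ such that the $i$-th involution is the inertia element at exactly $n_i$ branch points. Indeed, the $n_i$ have the same parity, and at least two of them are non-zero if $b=0$. The genus of $F$ is $g$. Let $(\mZ/2)^2$ act faithfully on $\mP^1$. The quotient of $F\times\mP^1$ gives a fibration with vanishing modular invariants and three singular fibers, of types $n_1,n_2,n_3$.

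Consider the $\mF_2$-vector space with basis the symbols $[n]$, modulo all these sums $[n_1]+[n_2]+[n_3]$. Let $\epsilon\in\{0,1\}$ have the parity of $g+1$. For every type $n$, one of the triples $(n,\epsilon,\epsilon)$ and $(n,\epsilon,\epsilon+2)$ is as above. So the quotient is spanned by $[\epsilon]+[\epsilon+2]$. By \eqref{eq-parity}, the functional $[n]\mapsto(g-1+n)/2$ descends to the quotient. It is non-zero on $[\epsilon]+[\epsilon+2]$, and hence injective on the quotient.

Since $\lambda(f)\in\mZ$, the sum of the types of $f$ vanishes in the quotient. We thus obtain a finite collection, consisting of $f$ and some of the isotrivial fibrations, in which each type occurs an even number of times. Let $C$ be the disjoint union of their base curves, and let $P\subset C$ be the set of points with non-semistable fibers.

\smallskip
\emph{Step 2. We put $C$ on a surface in such a way that the points of the same type lie on the same boundary component.}

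Let $V$ be the variety of triples $(F,b_1,b_2)$, where $F$ is a smooth curve of genus $g$ and $b_1,b_2$ are bases of $H^0(F,3K_F)$. It is smooth, irreducible and quasi-projective. The involution $\iota$ exchanging $b_1$ and $b_2$ acts on $V$ and on its universal family. Its fixed points are the triples $(F,b,\sigma^*b)$ with $\sigma\in\mathrm{Aut}(F)$ and $\sigma^2=1$. Those for which $\sigma$ has $2n$ fixed points form one component $V_n$ of the fixed locus, since the moduli space of such pairs $(F,\sigma)$ is irreducible \cite{Co87}.

Take a double cover of $C$ branched at $P$ and possibly at other points. Let $B$ be an invariant dense affine open subset of it, containing the points over $P$, on which the pullback family is smooth and its tricanonical direct image is trivial. A trivialization and its pullback under the covering involution define an equivariant map $B\to V$. Combine this map with an equivariant embedding of $B$ in an affine space $\mA^N$ with a linear involution. Then $B/\iota$ embeds in
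$$U=(V\times\mA^N)/\iota .$$
The universal family descends to the free part of this quotient, and restricts generically to the given families on $C$. Apply Lemma \ref{lem-small} to $U$ and $P$, obtaining $W$.

For each type $n$ which occurs, choose an irreducible curve $Q_n$ in the image of $V_n\times(\mA^N)^\iota$ passing smoothly through all points of $P$ of type $n$. Let $\widetilde W\to W$ be the blow-up of the union of the closures of the $Q_n$.

Near a smooth point of $Q_n$, choose analytic coordinates $x_i,y_j$ on $V\times\mA^N$ such that $\iota(x,y)=(x,-y)$ and $Q_n$ is the $x_1$-axis. The ideal of $Q_n$ in $U$ is generated by the $x_i$ with $i\geq2$ and the products $y_jy_k$. So the fiber of the blow-up is a weighted projective space. In particular, a unique exceptional divisor $E_n$ dominates $Q_n$. At a point of $P$ we can also arrange that $B$ is the $y_1$-axis. The blow-up has a smooth chart with coordinates
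$$x_1,\qquad x_i/y_1^2\ \ (i\geq2),\qquad y_1^2,\qquad y_j/y_1\ \ (j\geq2).$$
In this chart $E_n$ is given by the vanishing of the coordinate $y_1^2$. The transform of $C$ is transversal to $E_n$, and the family is defined outside $E_n$.

Let $S_0\subset\widetilde W$ be a general surface through the transform of $C$. By properties (a) and (b), it is smooth at the points of $P$, and the points of type $n$ lie on one irreducible curve $D_n\subset S_0\cap E_n$. There are at least two such points, so $D_n$ is not contracted in $W$. Thus no contracted curve passes through $P$. The image of $S_0$ in $W$ meets $\partial W$ in a finite set. This follows from (b), since the closures of $B/\iota$ and of the $Q_n$ meet $\partial W$ in finite sets.

Let $S'$ be the normalization of this image. Resolving $S_0$ away from $P$, we obtain a base $S\supset C$, a birational morphism $\rho\colon S\to S'$, and a divisor $D=\sum D_j=S\setminus S^\circ$ with the following properties:
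\begin{itemize}
\item $C+D$ is a reduced divisor with simple normal crossings;
\item $D$ contains the curves $D_n$ and the exceptional locus $\mathrm{Exc}(\rho)$.
\end{itemize}
Let $T_j$ be the monodromy on $H^1$ around $D_j$. Since $C$ is transversal to $D$, it meets the components with non-unipotent $T_j$ exactly in $P$. In particular $C\cdot D_n$ is even, and $T_n^2=1$. Let $\CO(1)$ be very ample on $S'$, and put $A=\rho^*\CO(1)$. Only finitely many points of $S'$ lie over $\partial W$, so $\delta_i\cdot A=0$ for all $i$.

\smallskip
\emph{Step 3. We find an irreducible curve with the required tangencies to $D$.}

The group $\mathrm{Pic}^0(D_n)$ is divisible. So there is a rational function $\varphi_n$ on $D_n$ such that all coefficients of $C|_{D_n}+\mathrm{div}(\varphi_n)$ are even. At the points of $D_n\cap\mathrm{Sing}\,D$ this function has even order, so it is locally a square. By weak approximation, after multiplying by a square we may assume that $\varphi_n-1$ vanishes to high order at these points.

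Let $\Theta=\rho(D)$ with its reduced structure, and let $\Pi$ be the finite set $\rho(\mathrm{Sing}\,D\cup\mathrm{Exc}(\rho))$. Define a rational function $\varphi$ on $\Theta$ to be $\varphi_n$ on each $\rho(D_n)$ and $1$ on the other components. At the points of $\Pi$ the function $\varphi-1$ lies in the conductor, so $\varphi$ is regular there, with value $1$.

For some $a>0$, choose $t\in H^0(S',\CO(a))$ which vanishes at the poles of $\varphi$, is non-zero at each point of $\Pi$, and does not vanish identically on any component of $\Theta$. Let $l$ be a large even integer such that all $T_j^l$ are unipotent and $al\,\lambda\cdot A\in2\mZ$. Then $\varphi t^l$ is a regular section on $\Theta$. By Serre vanishing it extends to a section $\theta\in H^0(S',\CO(al))$. The divisor
$$Z_0=C+\mathrm{div}(\rho^*\theta)\in|C+alA|$$
contains no component of $D$. If $T_j$ is not unipotent, then $Z_0$ meets $D_j$ only outside $\mathrm{Sing}\,D\cup\mathrm{Exc}(\rho)$. The intersection multiplicities are even if $D_j$ is one of the $D_n$, and are divisible by $l$ otherwise.

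For $l\gg0$, the system $|C+alA-D|$ embeds $S\setminus\mathrm{Exc}(\rho)$. Let $Z$ be a general member of the linear system spanned by $Z_0$ and $D+|C+alA-D|$. This system has no fixed component and defines a birational map, so $Z$ is reduced and irreducible. Moreover $Z|_D=Z_0|_D$. At each point of $Z\cap D_j$ with $T_j$ not unipotent, some member of $D+|C+alA-D|$ is smooth, and hence so is $Z$.

Therefore all local monodromies of the fibration $f'$ induced on the normalization of $Z$ are unipotent, and $f'$ is semistable. Finally, $\delta_i(f')=\delta_i\cdot C=\delta_i(f)$ and $\lambda(f')=\lambda(f)+al\,\lambda\cdot A$.
\end{proof}

\subsection{Covers of a curve of genus two}

Let $C_0$ be the curve $w^2=\xi^6-1$, with the action of $G=(\mZ/2)^2$ by $(\pm\xi,\pm w)$. Its quotient $E$ by $\xi\mapsto-\xi$ is an elliptic curve. We choose the origin so that $G$ acts on $E$ through $\pm1$. For a cyclic isogeny $E'\to E$ of degree $d\geq1$, put $C_1=C_0\times_EE'$. This is a connected \'etale cyclic cover of $C_0$, of genus $d+1$. Let $\gamma$ generate its Galois group.

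The action of $G$ lifts to $C_1$, and each element of $G$ conjugates $\gamma$ to $\gamma^{\pm1}$. The group $\widetilde G=\langle\gamma\rangle\rtimes G$ has order $4d$, and its stabilizers on $C_1$ have order at most two.

\begin{lemma}\label{lem-node}
For $g\geq5$ there is a semistable fibration of genus $g$ with $\delta(f)=\delta_0(f)=1$.
\end{lemma}

\begin{proof}
Take $d=g-2$. Let $\Delta$ be the diagonal of the symmetric square $C_0^{(2)}$, so that $\Delta^2=-4$. Consider the covers of $C_0$ of degree $d$ with exactly two branch points, both simple, and with monodromy group $S_d$. They have genus $g$, and they have no automorphisms over $C_0$ because $d\geq3$. So they are parametrized by a finite \'etale cover $T^\circ$ of $C_0^{(2)}\setminus\Delta$, which carries a $G$-equivariant universal family.

Let $p_1\neq p_2$ lie in a small disc $\mathbb D\subset C_0$, and let $\widetilde{\mathbb D}\subset C_1$ be a lift of $\mathbb D$. In $C_1$, replace $\widetilde{\mathbb D}\sqcup\gamma\widetilde{\mathbb D}$ by the double cover of $\mathbb D$ branched at $p_1,p_2$. The monodromy of the new cover is generated by a $d$-cycle and an adjacent transposition, so it is $S_d$. Its isomorphism class does not depend on the lift, and is unchanged if $\gamma$ is replaced by $\gamma^{-1}$. We thus obtain a $G$-equivariant section of $T^\circ$ over a punctured neighborhood of $\Delta$.

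Let $T$ be the normalization of $C_0^{(2)}$ in the component of $T^\circ$ containing this section. It contains a $G$-invariant curve $R$, a neighborhood of which maps isomorphically onto a neighborhood of $\Delta$. In a local coordinate $\zeta$ on $C_0$, the family is $\eta^2=(\zeta-\zeta_1)(\zeta-\zeta_2)$, and $(\zeta_1-\zeta_2)^2$ is a local equation of $R$. So the family acquires one node along $R$, with smoothing parameter vanishing to order one. The nodal fibers have normalization $C_1$. Hence the node is non-separating, and $\lambda\cdot R=0$.

A non-trivial stabilizer of a point of $R$ acts as a reflection in suitable coordinates $(\zeta_1+\zeta_2,(\zeta_1-\zeta_2)^2)$. So $T/G$ is smooth along $\ol R=R/G\cong\mP^1$. As $G$ acts faithfully on $R$, we have $\ol R^2=R^2/4=-1$.

The difference map $C_0^{(2)}\to\mathrm{Jac}(C_0)/\pm1$ is generically finite and $G$-equivariant, and its fiber over $0$ is $\Delta$. Let $T/G\to T'$ be the Stein factorization of the induced map to $(\mathrm{Jac}(C_0)/\pm1)/G$. It is birational and contracts everything over $\Delta$ to finitely many points. The $(-1)$-curve $\ol R$ is the whole fiber over a point $o$, which is therefore a smooth point of $T'$.

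Let $A$ be very ample on $T'$, and take a general member of $|lA|$ through $o$, with $l\gg0$. Its strict transform meets $\ol R$ once, transversally, at a general point, and otherwise lies in $T^\circ/G$. The universal family descends over the free part of the quotient. So this curve carries a fibration $f$, which is almost semistable because cyclic subgroups of $G$ have order at most two. We have $\delta(f)=\delta_0(f)=1$. Computing on a resolution, $\lambda(f)=\lambda\cdot(lA-\ol R)=l\,\lambda\cdot A$, which is an integer for divisible $l$. Now apply Proposition \ref{prop-remove}.
\end{proof}

\begin{lemma}\label{lem-gcd}
For $g$ as in Theorem \ref{thm3}, the numbers $\chi_f$ of the Kodaira fibrations of genus $g$ have greatest common divisor $1$.
\end{lemma}

\begin{proof}
We use variants of the constructions of Kodaira \cite{Ko67} and Parshin \cite{Pr68}. Let $Y\to B$ be a smooth isotrivial family of curves, and $R\subset Y$ a union of disjoint sections. Let $X\to Y$ be a cover of degree $p$ which is totally ramified over $R$ and \'etale elsewhere. Since $K_{Y/B}^2=0$ and $R^2=-K_{Y/B}\cdot R$, the smooth fibration $f\colon X\to B$ satisfies
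\begin{equation}\label{eq-cover}
\chi_f=\frac{K_f^2}{12}=\frac p{12}\Big(K_{Y/B}+\frac{p-1}pR\Big)^2=\frac{p^2-1}{12p}\,K_{Y/B}\cdot R .
\end{equation}
If $B$ is disconnected, this formula gives the sum over its components.

\smallskip
\emph{The greatest common divisor is odd.} Write $g=pd+k(p-1)/2+1$ with $p\in\{3,5\}$, $k$ odd and $1\leq k\leq d$. The choices $p=3$ and $k=1,3,5$ give $g=5,8,11,\dots$, $g=13,16,19,\dots$ and $g=21,24,\dots$ respectively. The choice $(p,k,d)=(5,1,3)$ gives $g=18$. So all our genera are covered.

Choose a rank one local system of $\mF_p$-vector spaces on $E$, with monodromy $\pm1$, which remains non-trivial on $E'$. Let $\mL$ be its pullback to $C_0$ or $C_1$. Its isomorphism class on $C_0$ is $G$-invariant, and it is non-trivial on $C_1$. For $q\in C_1$ put $R_q=\{\gamma^jq:|j|\leq(k-1)/2\}$. This set has $k$ elements and depends $\widetilde G$-equivariantly on $q$. Since $H^0(C_1,\mL)=H^2(C_1,\mL)=0$, there is an exact residue sequence
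$$0\to H^1(C_1,\mL)\to H^1(C_1\setminus R_q,\mL)\to\bigoplus_{r\in R_q}\mL_r\to0,$$
and $\dim H^1(C_1,\mL)=2d$. The stalks $\mL_r$ are canonically identified, as $R_q$ lies over one point of $C_0$. Up to scalars, there are $p^{2d}$ classes whose residues are all equal and non-zero. As $q$ varies, they form an \'etale cover $B\to C_1$ of degree $p^{2d}$, on which $\widetilde G$ acts.

Each class defines an $\mL$-torsor, and hence a cover of $C_1$ of degree $p$ and genus $g$, totally ramified over $R_q$. Its monodromy group is dihedral of order $2p$, so it has no automorphisms over $C_1$. These covers therefore glue to a $\widetilde G$-equivariant smooth family over $B$.

The quotient gives almost semistable fibrations with $\delta(f)=0$ over the components of $B/\widetilde G$. By \eqref{eq-cover}, the sum of their invariants $\lambda(f)$ is
$$\frac1{4d}\cdot\frac{p^2-1}{12p}\cdot2dk\,p^{2d}=\frac{p^2-1}{24}\,k\,p^{2d-1},$$
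which is an odd integer. If one of the $\lambda(f)$ is not an integer, then a semistable reduction of degree two is a Kodaira fibration with odd $\chi_f$. Otherwise one of them is odd, and Proposition \ref{prop-remove} gives such a Kodaira fibration.

\smallskip
\emph{The greatest common divisor is a power of two.} For $g=5$, the numbers $\chi_f$ over the components of the above curve $B$ have sum $4$. In the other cases, write $g=2d+1+k/2$ with $k\in\{2,4\}$ and $k\leq d$. This is possible for even $g\geq6$ and odd $g\geq11$.

The quotient of $C_1\times C_1$ by the diagonal action of $\langle\gamma\rangle$ is a smooth family over $C_0$ with fiber $C_1$. The graphs of $1,\gamma,\dots,\gamma^{k-1}$ give a union $R$ of $k$ disjoint sections, each of self-intersection $-2$. The fiberwise square roots of $\CO(R)$ form an \'etale cover of $C_0$ of degree $2^{2d+2}$. As the family has a section, over this cover $\CO(R)$ is a square up to a line bundle from the base. After a further double cover of each component, that line bundle has even degree, so $\CO(R)$ is a square.

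The double covers branched along $R$ are Kodaira fibrations of genus $g$. By \eqref{eq-cover}, the sum of their $\chi_f$ is $\frac18\cdot2k\cdot2^{2d+3}$, which is a power of two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemmas \ref{lem-node} and \ref{lem-gcd}, Proposition \ref{prop-high}(2) applies. It gives the statement on Kodaira fibrations, and allows us to take $c(g)=1$ in the proof of Theorem \ref{thm2}.
\end{proof}

\begin{remark}
We have not proved Theorem \ref{thm3} for $g\in\{3,4,6,7,9,10,12,15\}$, although we expect it to hold. What is missing is Lemma \ref{lem-gcd} for these genera, together with Lemma \ref{lem-node} for $g=3,4$. Our proof gives no explicit value for $y_0(g)$.
\end{remark}

\end{document}
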